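# The second-order Cartan form from one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Kouranbaeva and Shkoller: the first variation of a second-order action is given globally by the Euler–Lagrange form and the Cartan form. The boundary term $B_\lambda(v)$ of the usual integration by parts satisfies
$$B_\lambda(fv)+B_{f\lambda}(v)=2fB_\lambda(v)$$
for every function $f$ on spacetime. This identity is visible by inspection, and it makes the boundary term unique and hence independent of coordinates. The rest follows from Cartan's formula. The proof uses no transformation law and does not compute the exterior derivative of the Cartan form.

## 1. Known proofs and what is new

Theorem 2.1 of Kouranbaeva and Shkoller [KS] derives the Cartan form $\Theta$ and the multisymplectic form $\Omega=d\Theta$ of a second-order field theory from the first variation of the action. It extends the first-order result of Marsden, Patrick and Shkoller [MPS]. Their proof works in one chart. It integrates by parts, matches the boundary terms using the prolongation formula for vector fields, and expands $W\lrcorner\, d\Theta$ for a general vector $W$. It does not check that the forms agree on overlapping charts.

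The global theory is older [Kr, GM, HK, Ko]; see [Sa2] for a survey. Agreement on overlaps needs proof, since it fails for the analogous third-order formula [HK]. The shortest complete proofs I know are of two kinds.

* **Lepage's method** [Kr]. Expand $d\Theta$ in a basis of contact forms, show that its one-contact part is the Euler–Lagrange form, and apply Cartan's formula (see also [SS]). Gluing is a separate step. One either transforms the formula, as [SE] does for metric theories, or singles out $\Theta$ by a symmetry of its coefficients and checks that changes of chart preserve this symmetry.
* **Intrinsic constructions.** Build $\Theta$ from vertical endomorphisms and the symmetrization of semiholonomic jets [Sa1, Sa2], from an auxiliary connection [GM, Ko], or within the variational bicomplex [A]. These tools must first be constructed, and the result must then be identified with the coordinate formula.

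The theorem is therefore known. What is new here is the proof, which keeps the one-line integration by parts and removes the other two calculations.

1. **Gluing and uniqueness** both follow from the identity in the abstract, which I call *balance*. I have not found this characterization of the Cartan form in the literature.
2. **The formula for $W\lrcorner\, d\Theta$**, with $W$ arbitrary, follows from the same integration by parts. The reason is that every vertical tangent vector of a jet bundle is the jet of a variation.

The only tools are the product rule, Stokes' theorem and Cartan's formula. There is no contact decomposition, prolongation formula, connection or change of coordinates.

Several ingredients are classical. The Euler–Lagrange term is determined by test functions, and the action is differentiated by Cartan's formula, as in [GS]. Multiplying a Lagrangian by a function underlies the higher Euler operators [A, Ch. 2]. Balance was suggested by the fact that the skew-adjoint part of a scalar second-order operator has order one [EG, KV].

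## 2. Statement

Let $\pi:Y\to X$ be a fibre bundle over an oriented manifold of dimension $m=n+1$. Everything is smooth, and we work away from $\partial X$. Let $J^kY$ be the bundle of $k$-jets of local sections. "Vertical" means vertical over $X$. For a local section $s$ we always write $\sigma=j^3s$.

A second-order Lagrangian is a bundle map $\lambda:J^2Y\to\Lambda^mT^*X$. Put $\lambda[s]=\lambda\circ j^2s$. In a fibred chart $(x^\mu,y^A)$ write
$$\lambda=L\omega,\qquad \omega=dx^1\wedge\dots\wedge dx^m,\qquad \omega_\mu=\partial_\mu\lrcorner\,\omega .$$
Let $L_A$, $L_A^\mu$, $L_A^{\mu\nu}$ be the coefficients of $dy^A$, $dy^A_\mu$, $dy^A_{\mu\nu}$ in $dL$. Here we sum over all pairs $(\mu,\nu)$ and take $L_A^{\mu\nu}=L_A^{\nu\mu}$. (The appendix treats the variant in which $y^A_{\mu\nu}$ and $y^A_{\nu\mu}$ are independent.)

With $D_\mu$ the total derivative, set
$$p_A^\mu=L_A^\mu-D_\nu L_A^{\mu\nu},\qquad E_A=L_A-D_\mu p_A^\mu=\frac{\delta L}{\delta y^A}.$$
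The forms of [KS] are
$$
\begin{aligned}
\Theta&=L\omega+p_A^\mu\,(dy^A\wedge\omega_\mu-y^A_\mu\,\omega)+L_A^{\nu\mu}\,(dy^A_\nu\wedge\omega_\mu-y^A_{\nu\mu}\,\omega),\\
\Psi&=E_A\,dy^A\wedge\omega .
\end{aligned}\tag{1}
$$

If $W$ is a vector field along a map $F$, then $F^*(W\lrcorner\,\alpha)$ denotes the form $\alpha(W,TF\,\cdot\,,\dots,TF\,\cdot\,)$. It depends pointwise on $W$. Since $\Psi$ involves only the differentials $dx^\mu$ and $dy^A$, contracting it with a vector requires only the projection of that vector to $Y$.

As in [KS], variations may move the domain. Let $U$ be a compact $m$-manifold with piecewise smooth boundary. Let $\phi:U\to Y$ be a map such that $\phi_X=\pi\circ\phi$ is an embedding, with image $U_X$. Put
$$s=\phi\circ\phi_X^{-1},\qquad \mathcal S(\phi)=\int_{U_X}\lambda[s].$$
We identify $U$ with $U_X$ through $\phi_X$. Given a curve $\phi_t$ of such maps with $\phi_0=\phi$ and velocity $V$, let $j^3V$ be the velocity at $t=0$ of
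$$F_t=j^3s_t\circ(\phi_t)_X:U\to J^3Y. \tag{2}$$
Since $F_t(u)$ is a smooth function of the 3-jet of $\phi_t$ at $u$, the vector $j^3V(u)$ depends only on the 3-jet of $V$ at $u$. If $\phi_t=\eta_t\circ\phi$ for bundle automorphisms $\eta_t$, then $F_t=j^3\eta_t\circ\sigma$. So $j^3V$ is the prolongation used in [KS], evaluated along $\sigma$.

Finally, call a form *nearly horizontal* if its contraction with any two vertical vectors is zero. Both forms in (1) are nearly horizontal.

**Theorem.**

**(a)** *The expressions (1) define global forms $\Theta$ on $J^3Y$ and $\Psi$ on $J^4Y$, and $\sigma^*\Theta=\lambda[s]$ for every local section $s$.*

**(b)** *Let $\Omega=d\Theta$. For every $s$ and every vector field $W$ along $\sigma$,*
$$\sigma^*(W\lrcorner\,\Omega)=(j^4s)^*(W\lrcorner\,\Psi).$$
*In particular, $\mathcal D_{EL}\lambda(\phi)\cdot V:=(j^4s)^*(V\lrcorner\,\Psi)$ equals $\sigma^*(j^3V\lrcorner\,\Omega)$.*

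**(c)** *For all $U$, $\phi$ and $V$,*
$$d\mathcal S_\phi\cdot V=\int_{U_X}\mathcal D_{EL}\lambda(\phi)\cdot V+\int_{\partial U_X}\sigma^*(j^3V\lrcorner\,\Theta).$$

**(d)** *The following are equivalent:*

* *$d\mathcal S_\phi\cdot V=0$ for all $V$ supported in the interior of $U$;*
* *$E_A\circ j^4s=0$ for all $A$;*
* *$\sigma^*(W\lrcorner\,\Omega)=0$ for all vector fields $W$ on $J^3Y$.*

**(e)** *Suppose (c) also holds for a pair $(\mathcal D',\Theta')$. Here $\mathcal D'(\phi)\cdot V$ is an $m$-form that is linear over functions in $V$, and $\Theta'$ is an $m$-form on $J^3Y$ with $\sigma^*\Theta'=\lambda[s]$ for all $s$. Then $\mathcal D'=\mathcal D_{EL}\lambda$. In particular, $\Psi$ is the only form $e_A\,dy^A\wedge\omega$ that can give the interior term. Moreover, $\Theta'=\Theta$ under either of the following normalizations.*

1. *Such a pair is given for every Lagrangian $\lambda$, each $\Theta'_\lambda$ is nearly horizontal, and the terms $B'_\lambda(v)=\sigma^*(j^3v\lrcorner\,\Theta'_\lambda)$, for vertical $v$, satisfy the balance identity (7) below.*
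2. *Locally $\Theta'$ has the shape (1), with arbitrary coefficients $q_A^\mu$ and $q_A^{\nu\mu}=q_A^{\mu\nu}$ in place of $p_A^\mu$ and $L_A^{\nu\mu}$.*

This contains [KS, Theorem 2.1], which asserts a unique $\Theta$ "given by" formula (1). Part (e) says more, since it does not prescribe the coefficients. Some normalization is necessary when $m\ge2$; see Section 4.

## 3. Proof

We use Cartan's formula in the following form. If a family of maps $F_t$ has velocity $W$ at $t=0$, then
$$\frac{d}{dt}\Big|_{0}F_t^*\alpha=F_0^*(W\lrcorner\, d\alpha)+d\,F_0^*(W\lrcorner\,\alpha). \tag{3}$$
This is the usual formula for the Lie derivative along $\partial_t$, applied to the pullback of $\alpha$ by $(u,t)\mapsto F_t(u)$.

A vertical field $v$ along $s$ is locally the velocity of a family of sections $s_t$. Write $\delta\lambda(v)$ and $j^kv$ for the derivatives of $\lambda[s_t]$ and $j^ks_t$ at $t=0$. Neither involves a chart. The components of $j^kv(x)$ are the partial derivatives of the $v^A$ at $x$ up to order $k$, and these can be prescribed freely. Hence:

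> $(*)$ Every tangent vector of $J^kY$ at $j^ks(x)$ is the sum of a vector tangent to the section $j^ks$ and a vertical vector $j^kv(x)$.

By multilinearity, a nearly horizontal form $\alpha$ on $J^kY$ is therefore determined by the forms $(j^ks)^*\alpha$ and $(j^ks)^*(j^kv\lrcorner\,\alpha)$, as $s$ and $v$ vary.

### Step 1. Three identities in a chart

The two brackets in (1) vanish on pulling back by $\sigma$, so $\sigma^*\Theta=\lambda[s]$. Also $(j^4s)^*\Psi=0$, because its degree is $m+1$. Evaluating all coefficients along $s$, we read off from (1) that
$$
\begin{aligned}
I_\lambda(v)&:=(j^4s)^*(j^4v\lrcorner\,\Psi)=E_Av^A\,\omega,\\
B_\lambda(v)&:=\sigma^*(j^3v\lrcorner\,\Theta)=\big(L_A^\mu v^A+L_A^{\mu\nu}\,\partial_\nu v^A-(\partial_\nu L_A^{\mu\nu})\,v^A\big)\,\omega_\mu .
\end{aligned}\tag{4}
$$
For every $f\in C^\infty(X)$ these satisfy
$$\delta\lambda(v)=I_\lambda(v)+dB_\lambda(v), \tag{5}$$
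$$I_\lambda(fv)=fI_\lambda(v), \tag{6}$$
$$B_\lambda(fv)+B_{f\lambda}(v)=2fB_\lambda(v). \tag{7}$$

Identity (5) is the usual integration by parts:
$$\partial_\mu\big(p_A^\mu v^A+L_A^{\mu\nu}\partial_\nu v^A\big)=(L_A-E_A)v^A+L_A^\mu\,\partial_\mu v^A+L_A^{\mu\nu}\,\partial_\mu\partial_\nu v^A .$$
Identity (6) is clear. For (7), look at (4). Replacing $v$ by $fv$ multiplies $B$ by $f$ and adds $L_A^{\mu\nu}(\partial_\nu f)v^A\omega_\mu$. Replacing $L$ by $fL$ multiplies $B$ by $f$ and subtracts the same term.

### Step 2. These identities determine $I$ and $B$

Let $f$ have compact support in the open domain of $s$. Then so does $B_\lambda(fv)$, and (5), (6) and Stokes' theorem give
$$\int fI_\lambda(v)=\int\delta\lambda(fv).$$
This determines $I_\lambda(v)$. By (5), $dB_\lambda(v)$ is then determined for all $\lambda$ and $v$. By (7), so is $d(fB_\lambda(v))$ for every $f$, and hence so is
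$$df\wedge B_\lambda(v)=d(fB_\lambda(v))-f\,dB_\lambda(v).$$
An $(m-1)$-form on an $m$-manifold is determined by its products with all $df$. Thus $B_\lambda(v)$ is determined.

Two charts therefore give the same $I$ and $B$ for every section with values in their overlap. By $(*)$, they give the same $\Psi$ and $\Theta$. This proves (a).

### Step 3. Cartan's formula, twice

First apply (3) to $\Theta$ and the family $j^3s_t$. By (a),
$$\delta\lambda(v)=\sigma^*(j^3v\lrcorner\,\Omega)+dB_\lambda(v).$$
Comparison with (5) proves (b) for $W=j^3v$. For $W=T\sigma\cdot\xi$, the two sides of (b) are $\xi\lrcorner\,\sigma^*\Omega$ and $\xi\lrcorner\,(j^4s)^*\Psi$. Both vanish, since $X$ carries no nonzero $(m+1)$-forms. Both sides of (b) are pointwise linear in $W$, so $(*)$ proves (b) for all $W$.

Next apply (3) to $\Theta$ and the family (2). By (a), $\mathcal S(\phi_t)=\int_UF_t^*\Theta$. Stokes' theorem gives
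$$d\mathcal S_\phi\cdot V=\int_{U_X}\sigma^*(j^3V\lrcorner\,\Omega)+\int_{\partial U_X}\sigma^*(j^3V\lrcorner\,\Theta).$$
With (b), this is (c).

For (d), suppose $E_A\circ j^4s=0$. Then $\Psi$ vanishes at every point of $j^4s$, and (b) and (c) give the other two conditions. Conversely, either of those conditions gives $\int E_Av^A\omega=0$ for all vertical $v$ with small support in the interior. Hence $E_A\circ j^4s=0$.

### Step 4. Uniqueness

For $f$ supported in the interior of $U_X$, the boundary terms for $fV$ vanish, so
$$\int f\,\mathcal D'(\phi)\cdot V=d\mathcal S_\phi\cdot(fV)=\int f\,\mathcal D_{EL}\lambda(\phi)\cdot V .$$
Thus $\mathcal D'=\mathcal D_{EL}\lambda$. Formula (c) for vertical variations on arbitrarily small balls now shows that $B'_\lambda(v)=\sigma^*(j^3v\lrcorner\,\Theta')$ satisfies (5).

Under normalization 1, Step 2 gives $B'=B$, and $(*)$ gives $\Theta'=\Theta$.

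Under normalization 2, compare coefficients in $dB'_\lambda(v)=dB_\lambda(v)$. The second derivatives of $v$ give $q_A^{\mu\nu}=L_A^{\mu\nu}$, and the first derivatives then give $q_A^\mu=p_A^\mu$. This proves (e). ∎

## 4. Complements

These are not needed for the proof.

**A normalization is necessary.** Let $Y=\mathbb R^m\times\mathbb R$ with $m\ge2$, and put
$$\chi=(dy-y_\mu dx^\mu)\wedge dx^3\wedge\dots\wedge dx^m .$$
Every map (2) pulls $\chi$ back to zero. Hence $\sigma^*d\chi=0$, and by (3) the form $\sigma^*(j^3V\lrcorner\, d\chi)$ is exact. So $\Theta+d\chi$ satisfies all the identities in (a)–(d) and is nearly horizontal, although $d\chi\ne0$. Because of this well-known ambiguity, the word "unique" in [KS] cannot mean that those identities alone determine $\Theta$.

**A chart-free formula.** Apply $d$ to (7) and use (5) and (6). At any zero of $f$ we get
$$2\,df\wedge B_\lambda(v)=\delta\lambda(fv)-I_{f\lambda}(v).$$
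The boundary term thus measures the difference between weighting the variation and weighting the Lagrangian.

**The multisymplectic form formula** [KS, Theorem 2.2]. Let $s$ solve the Euler–Lagrange equations. Let $P$ and $Q$ be prolonged vector fields on $J^3Y$ that solve the first-variation equations. As defined in [KS], this means
$$\sigma^*\mathrm{Lie}_P(Z\lrcorner\,\Omega)=\sigma^*\mathrm{Lie}_Q(Z\lrcorner\,\Omega)=0\qquad\text{for all vector fields }Z.$$
Since $d\Omega=0$, Cartan's formula gives
$$d(P\lrcorner\, Q\lrcorner\,\Omega)=\mathrm{Lie}_P(Q\lrcorner\,\Omega)-\mathrm{Lie}_Q(P\lrcorner\,\Omega)+[Q,P]\lrcorner\,\Omega .$$
The first two terms pull back to zero by hypothesis, and the third does so by (d). Hence $\int_{\partial U_X}\sigma^*(P\lrcorner\, Q\lrcorner\,\Omega)=0$.

## Appendix. Unsymmetrized jet coordinates

In their Camassa–Holm example, the authors of [KS] treat $y_{01}$ and $y_{10}$ as independent. This amounts to using the semiholonomic bundles $\bar J^kY$, whose coordinates $y^A_I$ are indexed by ordered lists $I$. Parts (a)–(d) hold there too, with (1) unchanged. The Lagrangian now supplies the antisymmetric part of $L_A^{\nu\mu}$ as extra data, so there is no ambiguity for balance to remove. For completeness we record the classical argument for this variant. Nothing above depends on it.

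Put $\theta^A_I=dy^A_I-y^A_{I\mu}dx^\mu$. The span of the contact forms $\theta^A,\theta^A_\nu$ is independent of the chart. So is the class of forms
$$\Theta'=L\omega+(q_A^\mu\theta^A+q_A^{\nu\mu}\theta^A_\nu)\wedge\omega_\mu$$
on $\bar J^3Y$, with arbitrary coefficients.

A point of $\bar J^4Y$ is the 1-jet at $x$ of a section $\tau$ of $\bar J^3Y$ such that $\tau^*\theta^A_I=0$ at $x$ for $|I|\le2$. At this point $D_\mu g=\partial_\mu(g\circ\tau)(x)$. Since $d(\theta^A_I\wedge\omega_\mu)=-dy^A_{I\mu}\wedge\omega$, every vertical vector $w$ at $\tau(x)$ satisfies
$$\tau^*(w\lrcorner\, d\Theta')=\big[(L_A-D_\mu q_A^\mu)w^A+(L_A^\nu-q_A^\nu-D_\mu q_A^{\nu\mu})w^A_\nu+(L_A^{\nu\mu}-q_A^{\nu\mu})w^A_{\nu\mu}\big]\,\omega .$$

The components of $w$ are independent. So the form $\Theta$ of (1) is the unique member of the class for which this expression always depends only on the $w^A$. Hence $\Theta$ is global. The value of the expression is then $E_Aw^A\omega$, so $\Psi$ is global and (b) holds for vertical $W$. Vectors tangent to $\sigma$, parts (c) and (d), and the uniqueness of the interior term are handled exactly as in Steps 3 and 4.
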